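\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\Proofend}{\hfill$\diamondsuit$\par\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}

\begin{document}
\title{Well-conditioned barycentric rational interpolation\\ of unlimited order at arbitrary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At equidistant nodes, the Lebesgue constants of the Floater--Hormann interpolants grow exponentially with the degree $d$ of the polynomials they preserve. We show that barycentric interpolation need not pay this price. For arbitrary nodes with largest gap $h$ and smallest gap $h^*$, and for $d$ up to a fixed multiple of $1/h$, we construct real barycentric weights that give no real poles, preserve degree $d$, and have Lebesgue constant at most $C(h/h^*)e^{Cd^2h}\log(1/h)$. None of the three factors can be dropped. Taking $d\approx h^{-1/2}$, we obtain a single interpolant whose error is $O(h^s\log(1/h))$ on $C^s$ for every $s\ge3$ and root-exponentially small for analytic functions, however the nodes are distributed. A blended variant of at most twice the degree satisfies the same estimates without the logarithm. At equidistant nodes these interpolants attain the limit set by the impossibility theorem of Platte, Trefethen and Kuijlaars. For such nodes we also treat all degrees $d\le n$: up to a constant factor and an unavoidable additive $\log n$, the best barycentric formula without real poles is as well conditioned as the best linear method of any kind that preserves the same polynomials.
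\end{abstract}

\section{Introduction}

Suppose that a function $f$ is known at nodes $-1=x_0<x_1<\dots<x_n=1$ that we are not free to choose. Let $X$ be the set of nodes, and let $h$ and $h^*$ be the largest and the smallest gap between them. A linear barycentric rational interpolant of $f$ has the form
\begin{equation}\label{bary}
r(f,x)=\sum_{k=0}^n\frac{w_k f(x_k)}{x-x_k}\bigg/\sum_{k=0}^n\frac{w_k}{x-x_k},
\end{equation}
with real weights $w_k\ne0$ independent of $f$. The basic problem is to find weights for which $r$ has no real poles, converges fast, and has a small Lebesgue constant $\Lambda_n$.

For conformally mapped Chebyshev points exponential convergence is available \cite{BBN}. For equidistant nodes there is a barrier. Platte, Trefethen and Kuijlaars \cite{PTK} proved that a method with error $O(\exp(-cn^\tau))$, $1/2<\tau\le1$, on the functions analytic and bounded in a fixed neighbourhood of the interval has condition number at least $\exp(c'n^{2\tau-1})$ for large $n$. Root-exponential convergence ($\tau=1/2$) is thus the limit for well-conditioned methods. Least squares fits of degree about $\sqrt n$ reach it, but they do not interpolate.

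The known weights stay far from this limit. Those of Berrut \cite{Berrut88} give a low order. Floater and Hormann \cite{FH} (FH for short) found weights that preserve the space $\PP_d$ of polynomials of degree at most $d$, and give the error $O(h^{d+1})$ for $f\in C^{d+2}$, $d\ge1$, on any nodes. At equidistant nodes, however, their Lebesgue constant is roughly $2^d\log n$ \cite{BDHK}; see \cite{HKD} for quasi-equidistant nodes, i.e., those with $h/h^*$ bounded. So $d$ must be kept small, and the order saturates.

Much work has addressed this conflict. G\"uttel and Klein \cite{GK} balance the two effects by letting $d$ depend on $n$ and $f$. Klein \cite{Klein} extrapolates the data beyond the endpoints, but the extrapolation brings the exponential growth back \cite{CM}. Mason \cite{Mason} observes better conditioning after lowering the degree near the endpoints. Wang, Moin and Iaccarino \cite{WMI} obtain superpolynomial convergence with a different kind of rational scheme. Berrut and Mittelmann \cite{BM} minimize $\Lambda_n$ numerically, and Zhao and Xiang \cite{ZX} bound it under hypotheses on the potential of the nodes and poles. Our starting point is the paper of Themistoclakis and Van Barel \cite{TVB}. Raising the FH blending functions to a power $\gamma>1$, they obtain
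\begin{equation}\label{tvb}
\Lambda_n\le C\,d\,2^d\,(h/h^*)^{\gamma+d},
\end{equation}
and, at quasi-equidistant nodes, the error $O(h^s)$ on $C^s$ for $s\le d+1$ and $\gamma>s+1$. This removes the logarithm and leaves the factor $2^d$.

Here we remove the factor $2^d$. Let $c_0>0$ be a small absolute constant. For any nodes and $2\le d\le c_0/h$, we define two interpolants $\tilde r$, indexed by $\gamma\in\{1,2\}$, that have no real poles and preserve $\PP_d$. For $\gamma=1$, $\tilde r$ is exactly of the form (\ref{bary}). For $\gamma=2$ it is a blend in the spirit of \cite{TVB}, of degree at most $2n$. With
\[
L_1=\log(1/h),\qquad L_2=1,
\]
and an absolute constant $C$, we prove that
\begin{align}
\Lambda_n&\le C\,e^{Cd^2h}L_\gamma\,h/h^*,\label{i1}\\
\|f-\tilde r(f)\|_\infty&\le C_s\,e^{Cd^2h}L_\gamma\,h^s\|f^{(s)}\|_\infty,\qquad 3\le s\le d+1,\label{i2}\\
\|f-\tilde r(f)\|_\infty&\le C_\beta\,e^{Cd^2h}L_\gamma\,\beta^{-d}\sup\nolimits_{E_\beta}|f|.\label{i3}
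\end{align}
In (\ref{i3}), $f$ is analytic in the open Bernstein ellipse $E_\beta$ of parameter $\beta>1$. The mesh ratio $h/h^*$ does not enter (\ref{i2}) or (\ref{i3}).

For $d=\lfloor h^{-1/2}\rfloor$ the exponential factor is bounded. One set of weights then gives every algebraic order as well as root-exponential convergence, and no parameter has to be adapted to $f$. At equidistant nodes, taking $d$ of order $n^\tau$ matches the bound of \cite{PTK} for every $\tau\in(1/2,1]$, up to the constants in the exponents.

We also determine what the form (\ref{bary}) costs. Every linear method that uses the values on $X$ and preserves $\PP_d$ has Lebesgue constant at least
\begin{equation}\label{Bd}
B_d=\max_{|x|\le1}B_d(x),\qquad B_d(x)=\max\{|p(x)|:\ p\in\PP_d,\ |p|\le1\text{ on }X\}.
\end{equation}
At equidistant nodes, $B_d$ lies between $c\,e^{cd^2/n}$ and $Ce^{Cd^2/n}$ by the theorem of Coppersmith and Rivlin \cite{CR}; finer estimates are due to Rakhmanov \cite{Rak}. We show that for these nodes the least Lebesgue constant of a formula (\ref{bary}) preserving $\PP_d$ has the exact order $\log n+B_d$, uniformly in $0\le d\le n$ with $n-d$ even. For arbitrary nodes we give weights in closed form that are optimal at every point up to a factor polynomial in $1/h^*$.

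Section \ref{sec:def} contains the construction, and Section \ref{sec:prop} its algebraic properties. Lebesgue constants are treated in Section \ref{sec:LC} and errors in Section \ref{sec:er}. An example and some open questions follow in Sections \ref{sec:ex} and \ref{sec:con}.

\section{The new interpolants}\label{sec:def}

The letters $C,c$ denote positive absolute constants that may change at each occurrence, and a subscript indicates dependence on a parameter. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. We also set
\[
\ell(z)=\prod_{k=0}^n(z-x_k),\qquad U^\mu(z)=\int\log|z-t|\,d\mu(t),\qquad \br{z}=1+|z|/h .
\]

As in \cite{Berrut97}, we specify weights through their denominator. Call a real polynomial $Q$ \emph{admissible} if $\deg Q\le n-d$ and $Q>0$ on $[-1,1]$. Then
\begin{equation}\label{pf}
\frac{Q(z)}{\ell(z)}=\sum_{k=0}^n\frac{w_k}{z-x_k},\qquad w_k=\frac{Q(x_k)}{\ell'(x_k)} .
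\end{equation}
With these weights (\ref{bary}) becomes $r_Q(f)=P/Q$, where $P\in\PP_n$ interpolates $fQ$. In particular $r_Q$ preserves $\PP_d$. Conversely, every formula (\ref{bary}) that has no poles in $[-1,1]$ and preserves $\PP_d$ comes from an admissible $Q$.

We want $Q/\ell$ to have nearly constant amplitude on the interval, for good conditioning, and to decay quickly away from it, for accuracy. From now on
\begin{equation}\label{hyp}
2\le d\le c_0/h,\qquad \lambda=1+d^2h,\qquad H=\lambda h .
\end{equation}
The absolute constants $K_0$, $K_1$, $c_0$ are chosen below, in this order.

\medskip\noindent{\bf Step 1: a regular subset of the nodes.}
Choose $Y\subset X$, containing $\pm1$, with gaps between $h$ and $3h$. To do so, start at $-1$, repeatedly take the first node at distance at least $h$ to the right, and replace the last node so obtained by $1$. Let $\ell_Y(z)=\prod_{y\in Y}(z-y)$. Let $\nu$ be the sum of the uniform probability measures on $[y-3h,y+3h]$, $y\in Y$. Its density lies between $1/(6h)$ and $7/(6h)$ on its support $[-1-3h,1+3h]$.

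\medskip\noindent{\bf Step 2: poles that give accuracy.}
For every $\eta\in\{1,\frac12,\frac14,\dots\}$ with $\eta\ge K_0h$, take the points $(k\pm i)\eta$, where $k$ is an integer with $|k|\le1/\eta$, each with multiplicity $\lceil(\eta/h)^{1/4}\rceil$. Call this multiset $Z$, and put $\varphi(z)=\prod_{\zeta\in Z}(z-\zeta)$.

Let $g(z,\zeta)$ and $\omega_\zeta$ be the Green function and the harmonic measure of $\overline\CC\setminus[-1,1]$ with pole at $\zeta$. We use the classical formulas
\begin{gather}
d\omega_\zeta(x)=\operatorname{Re}\frac{\sqrt{\zeta^2-1}}{\zeta-x}\;\frac{dx}{\pi\sqrt{1-x^2}},\label{hm}\\
\log|z-\zeta|=U^{\omega_\zeta}(z)-g(z,\zeta)+g(\zeta,\infty),\qquad U^{\omega_\infty}(z)=g(z,\infty)-\log2 ,\label{bal}
\end{gather}
where $\sqrt{\zeta^2-1}\sim\zeta$ at infinity. Formula (\ref{hm}) is the Poisson kernel in the Joukowski variable; for (\ref{bal}) see \cite[Section II.4]{ST}. Choose $d'\in\{d+1,\dots,d+4\}$ so that $4$ divides $|Y|-|Z|-d'$, and set
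\[
\sigma=d'\omega_\infty+\sum_{\zeta\in Z}\omega_\zeta,\qquad G(z)=d'g(z,\infty)+\sum_{\zeta\in Z}g(z,\zeta).
\]
Then $G\ge0$, $G=0$ on $[-1,1]$, and
\begin{equation}\label{phi}
\log|\varphi|=U^\sigma-G+\text{const}.
\end{equation}

\begin{lemma}\label{lem-sigma}
If $K_0$ is large enough, the density of $\sigma$ satisfies
\[
\sigma'(x)\le\frac1{24h}+C\sqrt{\frac{\lambda}{h(1-x^2)}},\qquad |x|<1 .
\]
\end{lemma}
{\it Proof of Lemma \ref{lem-sigma}.}
The first factor in (\ref{hm}) is a positive harmonic function of $\zeta$ in the upper half-plane, and $\omega_{\bar\zeta}=\omega_\zeta$. By Harnack's inequality, its sum over the points $(k\pm i)\eta$ of one level, without multiplicity, is at most
\[
\frac C\eta\operatorname{Re}\int_{-1+i\eta}^{1+i\eta}\frac{\sqrt{z^2-1}}{z-x}\,dz .
\]
Move the path down to the upper side of $[-1,1]$. There the integrand is imaginary, and the indentation above $x$ contributes $\pi\sqrt{1-x^2}$. The two vertical segments contribute $O(\int_0^\eta v^{-1/2}dv)=O(\sqrt\eta)$. Hence
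\[
\sigma'(x)\lesssim\frac{d}{\sqrt{1-x^2}}+\sum_\eta\Big(\frac\eta h\Big)^{1/4}\Big(\frac1\eta+\frac1{\sqrt{\eta(1-x^2)}}\Big)
\lesssim\frac{K_0^{-3/4}}{h}+\frac{d+h^{-1/2}}{\sqrt{1-x^2}} ,
\]
and $d+h^{-1/2}\le2\sqrt{\lambda/h}$.\Proofend

\noindent{\bf Step 3: poles that give stability.}
By the lemma, if $K_1$ is large then $\sigma'\le1/(12h)$ for $1-|x|\ge K_1H$. Also, $\nu-\sigma$ gives mass at least $\lambda(K_1/8-C\sqrt{K_1})\ge0$ to each of $(-\infty,-1+K_1H]$ and $[1-K_1H,\infty)$. Since $H\le c_0+c_0^2$, we can fix $c_0$ so that $K_0h\le1$ and $(K_1+48)H\le1/2$.

Moving inwards by at most $48h$, we find $x_-<0<x_+$ with $K_1H\le1-|x_\pm|\le(K_1+48)H$ such that
\[
(\nu-\sigma)((-\infty,x_-])=4m_-,\qquad(\nu-\sigma)([x_+,\infty))=4m_+,
\]
where $m_\pm$ are integers and $0\le m_\pm\lesssim\lambda$. The restriction of $\nu-\sigma$ to $[x_-,x_+]$ has density $\asymp1/h$, and its mass is a multiple of $4$. Cut $[x_-,x_+]$ into consecutive cells of mass $4$, with lengths $\delta_j\asymp h$ and centres of mass $\xi_j$, $j=1,\dots,m$. Define
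\begin{gather*}
Q_0(z)=\varphi(z)\big((z+1)^2+H^2\big)^{2m_-}\big((z-1)^2+H^2\big)^{2m_+}\prod_{j=1}^m\big((z-\xi_j)^2+\delta_j^2\big)^2,\\
\psi_j(z)=\frac{\delta_j^4}{\big((z-\xi_j)^2+\delta_j^2\big)^2}.
\end{gather*}
Counting masses gives $\deg Q_0=|Y|-d'$.

\medskip\noindent{\bf Step 4: the remaining nodes.}
Distribute the points of $X\setminus Y$, in increasing order, alternately between two sets. Let $A_1,A_2$ be the monic polynomials with these zeros, so that $\ell=\ell_YA_1A_2$. Put $F=A_1/A_2$, $F_j=|F(\xi_j+i\delta_j)|$, and
\[
Q_j=Q_0\,\psi_j\,\big(A_1^2/F_j+F_jA_2^2\big),\qquad j=1,\dots,m .
\]
The new interpolants are the blends
\begin{equation}\label{def}
\tilde r(f,x)=\frac{\sum_{j=1}^m\psi_j(x)^{\gamma-1}Q_j(x)\,r_{Q_j}(f,x)}{\sum_{j=1}^m\psi_j(x)^{\gamma-1}Q_j(x)},\qquad\gamma\in\{1,2\}.
\end{equation}
The idea of raising a blending factor to a power in order to remove a logarithm is taken from \cite{TVB}.

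\section{Properties}\label{sec:prop}
\subsection{Absence of real poles}
Since $1/\psi_j$ divides $Q_0$, each $Q_j$ is a polynomial. It is positive on $\RR$, because $A_1$ and $A_2$ have no common zero. Hence $\tilde r$ has no real poles.

\subsection{Interpolation and preservation of polynomials}
We have $\deg Q_j\le(|Y|-d'-4)+(n+2-|Y|)\le n-d$, so $Q_j$ is admissible. Each $r_{Q_j}$ interpolates on $X$ and preserves $\PP_d$. So does $\tilde r$, which at every real point is a convex combination of them.

\subsection{Barycentric representation}
Let $w_{jk}$ be the weights (\ref{pf}) of $Q_j$, and put
\[
D_j=\frac{Q_j}\ell,\qquad w_k(x)=\sum_{j=1}^m\psi_j(x)^{\gamma-1}w_{jk},
\]
\begin{equation}\label{Dxz}
D(x;z)=\sum_{j=1}^m\psi_j(x)^{\gamma-1}D_j(z)=\sum_{k=0}^n\frac{w_k(x)}{z-x_k}.
\end{equation}
For $x\notin X$, formula (\ref{def}) reads
\begin{equation}\label{bk}
\tilde r(f,x)=\sum_{k=0}^nb_k(x)f(x_k),\qquad b_k(x)=\frac{w_k(x)}{(x-x_k)D(x;x)} .
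\end{equation}
If $\gamma=1$, the weights do not depend on $x$, and $\tilde r=r_Q$ with $Q=Q_1+\dots+Q_m$. One evaluation then takes $O(n)$ operations, as for FH interpolation. If $\gamma=2$, clearing the denominators of the $\psi_j$, of total degree $4m\le n$, shows that $\tilde r$ has degree at most $2n$.

\section{Lebesgue constants}\label{sec:LC}
For an interpolant with cardinal functions $b_k$, let $\Lambda_n(x)=\sum_k|b_k(x)|$ and $\Lambda_n=\max_{|x|\le1}\Lambda_n(x)$. Since $\sum_kb_k=1$,
\begin{equation}\label{prime}
\Lambda_n(x)\le1+2\sideset{}{'}\sum_k|b_k(x)|,
\end{equation}
where the prime omits one node nearest to $x$. Let $\Lambda^*_d$ be the infimum of the Lebesgue constants of $r_Q$ over all admissible $Q$.

\begin{theorem}\label{th-LC}
For arbitrary nodes, $2\le d\le c_0/h$ and $\gamma\in\{1,2\}$, the interpolant (\ref{def}) satisfies
\[
\Lambda_n\le C\,\frac h{h^*}\,e^{Cd^2h}L_\gamma .
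\]
\end{theorem}

\begin{corollary}
For quasi-equidistant nodes and $d=O(\sqrt n)$, we have $\Lambda_n=O(\log n)$ if $\gamma=1$ and $\Lambda_n=O(1)$ if $\gamma=2$.
\end{corollary}

For equidistant nodes the optimum can be identified for all degrees.

\begin{theorem}\label{th-equi}
Let the nodes be equidistant, and let $0\le d\le n$ with $n-d$ even. Then
\[
\Lambda^*_d\asymp\log(n+1)+B_d .
\]
The upper bound is achieved by an interpolant without real poles.
\end{theorem}
The parity condition is natural, since a denominator without real zeros has even degree.

\begin{remark}\rm
By Theorem \ref{th-equi} and \cite{CR}, the factors $e^{Cd^2h}$ and $L_1$ are needed for formulas (\ref{bary}). So is the first power of $h/h^*$. Fix distinct $t_1,\dots,t_p\in(-1,1)$ and take the nodes $\pm1$, $t_l$, $t_l+\varepsilon$, so that $n=2p+1$. Let $d\ge2$, and suppose that admissible polynomials $Q$, with maximum $1$ on $[-1,1]$, give $\varepsilon\Lambda_n\to0$ along a sequence $\varepsilon\to0$. At a fixed point different from $\pm1$ and all $t_l$, the cardinal function of $t_l$ has modulus at least a fixed multiple of $Q(t_l)/\varepsilon$. A subsequential limit of the $Q$ is therefore a nonzero polynomial, nonnegative on $[-1,1]$, that vanishes at every $t_l$. Its degree is at least $2p>n-d$, a contradiction.
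\end{remark}

\subsection{Proof of Theorem \ref{th-LC}}
We need three lemmas. The first two are a version of the centre-of-mass discretization of potentials; compare Totik \cite{Totik} and Rakhmanov \cite{Rak}.

\begin{lemma}\label{lem-one}
Let $\mu$ be a probability measure on an interval of length $\delta$, with centre of mass $\xi$, such that $\mu(I)\lesssim(|I|/\delta)^{1/2}$ for all intervals $I$. Put $\varrho(z)=\max(|z-\xi|,\delta)$. Then
\[
|U^\mu(z)-\log\varrho(z)|\lesssim\delta^2/\varrho(z)^2,\qquad z\in\CC .
\]
\end{lemma}
{\it Proof of Lemma \ref{lem-one}.}
If $|z-\xi|\ge2\delta$, expand $\log|1-(t-\xi)/(z-\xi)|$ and note that the linear term integrates to zero. Otherwise $|z-t|\le3\delta$ on the support and $\mu\{t:|z-t|<\varepsilon\delta\}\lesssim\sqrt\varepsilon$, so $U^\mu(z)-\log\delta$ is bounded.\Proofend

\begin{lemma}\label{lem-disc}
Let $\mu$ be a measure on a compact interval with density $\asymp u^{1/2}$ or $\asymp u^{-1/2}$, where $u$ is concave and positive in the interior. Suppose that its mass is a multiple of $\kappa\in\{1,2,4\}$. Cut the interval into consecutive cells $I_j$ of mass $\kappa$, with lengths $\delta_j$ and centres of mass $\xi_j$, and put $\varrho_j(z)=\max(|z-\xi_j|,\delta_j)$. Then, for $z\in\CC$,
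\begin{equation}\label{disc}
\sum_j\frac{\delta_j^2}{\varrho_j(z)^2}\lesssim1,\qquad
e^{U^\mu(z)}\asymp\prod_j\varrho_j(z)^\kappa\asymp\prod_j\big(|z-\xi_j|^2+\delta_j^2\big)^{\kappa/2}.
\end{equation}
Moreover, $\dist(\xi_j,\partial I_j)\gtrsim\delta_j$.
\end{lemma}
{\it Proof of Lemma \ref{lem-disc}.}
On a subinterval $J$, concavity gives $\dist(x,\partial J)/|J|\le u(x)/\sup_Ju\le1$. Integrating, for intervals $I\subset J$ we get
\begin{equation}\label{doubling}
(|I|/|J|)^{3/2}\lesssim\mu(I)/\mu(J)\lesssim(|I|/|J|)^{1/2}.
\end{equation}
By the upper bound, half of the mass of $I_j$ lies at distance $\gtrsim\delta_j$ from its endpoints. This proves the last assertion.

To bound the sum, project $z$ onto the support, so that $z\in I_l$ for some $l$. For $j\ne l$, let $J$ be the union of $I_j$ and the cells between $I_j$ and $I_l$. Then $|J|\le2\varrho_j(z)$ and $\mu(I_j)/\mu(J)=1/|j-l|$. By (\ref{doubling}), $\delta_j/\varrho_j(z)\lesssim|j-l|^{-2/3}$, and the squares are summable.

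The first product estimate now follows from Lemma \ref{lem-one} on each cell. The second follows from $\varrho_j^2\le|z-\xi_j|^2+\delta_j^2\le\varrho_j^2(1+\delta_j^2/\varrho_j^2)$.\Proofend

Multiplying $Q_0$ by a positive constant does not change $\tilde r$. We may therefore assume that the constant in (\ref{phi}) is zero. Put $e_k=\max(\dist(x_k,Y),h^*)$.

\begin{lemma}\label{lem-main}
Let $x\in[-1,1]\setminus X$, $t\in\RR$, $v>0$ and $z=t+iv$. Then
\begin{align}
|D(x;x)|&\ge\frac{e^{-C\lambda}}{\dist(x,Y)},\label{E1}\\
|D(x;z)|&\le e^{C\lambda-G(z)}\,\frac{h}{v\min(h,v)}\,\br{z-x}^{2-2\gamma},\label{E2}\\
\sum_{|x_k-t|\le h}e_k|w_k(x)|&\le e^{C\lambda}\,h\,\br{t-x}^{2-2\gamma}.\label{E3}
\end{align}
\end{lemma}
{\it Proof of Lemma \ref{lem-main}.}
Write $D_j=D_0\psi_j\Phi_j$, where $D_0=Q_0/\ell_Y$ and $\Phi_j=F/F_j+F_j/F$.

\emph{The factor $D_0\psi_j$.} Apply Lemma \ref{lem-one} to each summand of $\nu$. As $Y$ is $h$-separated, the errors are summable and
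\[
|\ell_Y(z)|\asymp e^{U^\nu(z)}\min\big(1,\dist(z,Y)/h\big),\qquad z\in\CC .
\]
The restrictions of $\nu$ and $\sigma$ to $(-\infty,x_-]$ are supported within $O(H)$ of $-1$. By Lemma \ref{lem-sigma}, their densities at a point $y$ are $\lesssim\lambda/\sqrt{H|y+1|}$. The integral of $\log\big(|z-y|/(|z+1|+H)\big)$ against either of them is therefore $O(\lambda)$, uniformly in $z$. So this part of $\nu-\sigma$ has potential
\[
4m_-\log(|z+1|+H)+O(\lambda).
\]
Up to $O(\lambda)$, this is at least $\log|(z+1)^2+H^2|^{2m_-}$, with equality on $\RR$. The right end is analogous, and Lemma \ref{lem-disc} with constant $u$ applies on $[x_-,x_+]$. Adding (\ref{phi}), we find
\[
|Q_0(z)\psi_j(z)|\le e^{C\lambda}e^{U^\nu(z)-G(z)}\br{z-\xi_j}^{-4},
\]
and on $\RR$ the reverse inequality holds with $e^{-C\lambda}$. We rescale $Q_0$ once more, by $1/h$; this is the normalization meant in the statement. Then
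\begin{equation}\label{D0}
|D_0\psi_j(z)|\le\frac{e^{C\lambda-G(z)}\br{z-\xi_j}^{-4}}{\min(h,\dist(z,Y))},\qquad
|D_0\psi_j(x)|\ge\frac{e^{-C\lambda}\br{x-\xi_j}^{-4}}{\dist(x,Y)},
\end{equation}
where the first bound holds for all $z\in\CC\setminus Y$.

\emph{The factor $\Phi_j$.} On $\RR$ we have $|\Phi_j|\ge2$. If $X=Y$, then $\Phi_j=2$ and the bounds below are trivial. Otherwise the zeros and poles of $F$ interlace, so $F$ and $1/F$ are, up to sign, self-maps of the upper half-plane. Put $z_j=\xi_j+i\delta_j$. By the Schwarz--Pick lemma, $\big|\log|F(z)/F(z_j)|\big|$ is at most the hyperbolic distance from $z$ to $z_j$, which is at most $\log\big(|z-\bar z_j|^2/(v\delta_j)\big)$. Thus
\begin{equation}\label{pick}
|F(z)|/F_j+F_j/|F(z)|\lesssim(h/v)\br{z-\xi_j}^2 .
\end{equation}
If $x_k\in Y$, then $1\le|A_p(x_k+ih^*)/A_p(x_k)|\le\prod_{l\ge1}(1+l^{-2})$ for $p=1,2$. So (\ref{pick}) gives
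\begin{equation}\label{onY}
|\Phi_j(x_k)|\lesssim(h/h^*)\br{x_k-\xi_j}^2,\qquad x_k\in Y .
\end{equation}
If $x_k\notin Y$, let $\mu_{jk}$ be the modulus of the residue of $\Phi_j$ at $x_k$. Take imaginary parts at $z_j$ in the partial fraction expansions of $F/F_j$ and $F_j/F$. In each expansion all terms have the same sign, and both functions have modulus $1$ at $z_j$. Hence $\sum_k\mu_{jk}\delta_j/|z_j-x_k|^2\le2$, and so
\begin{equation}\label{offY}
\sum_{x_k\notin Y}\mu_{jk}\br{x_k-\xi_j}^{-2}\lesssim h .
\end{equation}
Since $w_{jk}$ is the residue of $D_0\psi_j\Phi_j$ at $x_k$, (\ref{D0}), (\ref{onY}) and (\ref{offY}) yield
\begin{equation}\label{wjk}
\sum_{|x_k-t|\le h}e_k|w_{jk}|\le e^{C\lambda}h\br{t-\xi_j}^{-2}.
\end{equation}
Here we used that at most three points of $Y$ occur in the sum.

\emph{Summation over $j$.} All $D_j(x)$ have the same sign, $\psi_j(x)\asymp\br{x-\xi_j}^{-4}$, and $\br{x-\xi_j}\lesssim\lambda$ for some $j$. So (\ref{D0}) implies (\ref{E1}). Next, $\sum_j\br{z-\xi_j}^{-2}\lesssim1$ and $\br{z-x}\le\br{z-\xi_j}\br{x-\xi_j}$. Therefore, for all $z\in\CC$,
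\[
\sum_j\psi_j(x)^{\gamma-1}\br{z-\xi_j}^{-2}\lesssim\br{z-x}^{2-2\gamma}.
\]
With this, (\ref{D0}) and (\ref{pick}) give (\ref{E2}), and (\ref{wjk}) gives (\ref{E3}).\Proofend

\noindent{\it Proof of Theorem \ref{th-LC}.}
Let $x\notin X$. Every node in the primed sum (\ref{prime}) satisfies $|x-x_k|\ge h^*/2$. For these nodes
\[
\frac{\dist(x,Y)}{e_k|x-x_k|}\lesssim\frac1{h^*\br{x-x_k}} .
\]
Indeed, if $|x-x_k|\ge h$, use $\dist(x,Y)\le3h/2$, and otherwise use $\dist(x,Y)\le e_k+|x-x_k|$. By (\ref{bk}) and (\ref{E1}),
\[
|b_k(x)|\le e^{C\lambda}\,\frac{e_k|w_k(x)|}{h^*\br{x-x_k}} .
\]
Now apply (\ref{E3}) with $t=x+lh$, for integers $l$, to get
\[
\sideset{}{'}\sum_k|b_k(x)|\le e^{C\lambda}\frac h{h^*}\sum_{|l|\le2/h}(1+|l|)^{1-2\gamma}\le e^{C\lambda}\frac h{h^*}L_\gamma .
\]
The theorem follows from (\ref{prime}).\Proofend

\subsection{Proof of Theorem \ref{th-equi}}
Put $N=n+1$. After an affine change of variable, $x_k=-1+(2k+1)/N$ and $h=2/N$, and all maxima are taken over $[x_0,x_n]$.

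\medskip\noindent\emph{The lower bound.} We already know that $\Lambda_d^*\ge B_d$. Let $Q$ be admissible, and let $y_1,\dots,y_n$ be the midpoints of the gaps. The values of $D=Q/\ell$ at these points alternate in sign. By the alternating series bound,
\[
\sum_j|D(y_j)|=\Big|\sum_kw_k\sum_j\frac{(-1)^j}{y_j-x_k}\Big|\le\frac4h\sum_k|w_k| .
\]
On the other hand,
\[
\Lambda_n\sum_j|D(y_j)|\ge\sum_{j,k}\frac{|w_k|}{|y_j-x_k|}\ge\frac{\log N}h\sum_k|w_k| .
\]
Hence $\Lambda_d^*\ge\frac14\log N$.

\medskip\noindent\emph{Preparation for the upper bound.} In the rest of this proof, set
\[
\alpha=d/N,\qquad\lambda=N\alpha^2,\qquad a_s=\sqrt{1-s^2},\qquad a=a_\alpha .
\]
Let $\lambda_0\ge64$ be a large absolute constant. If $\lambda\le\lambda_0$, use Theorem \ref{th-LC} with $\gamma=1$ and degree $\max(d,2)$ for large $n$, and $Q=1$ for the finitely many other $n$. So assume $\lambda>\lambda_0$, and note that $a\ge N^{-1/2}\ge h$.

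Let $\epsilon_s$ be the arcsine distribution on $[-a_s,a_s]$, and define
\[
\sigma=N\int_0^\alpha\epsilon_s\,ds,\qquad\tau=N\int_\alpha^1\epsilon_s\,ds .
\]
Here $\sigma$ is the constrained equilibrium measure used in \cite{Rak}. Direct integration shows that $\sigma+\tau$ has density $N/2$ on $[-1,1]$, that $\tau$ is supported on $[-a,a]$, and that
\[
\tau'(x)=\frac N\pi\arccos\frac\alpha{\sqrt{1-x^2}}\asymp N\sqrt{1-\frac{\alpha^2}{1-x^2}},\qquad
\sigma'(x)\asymp\frac{N\alpha}{\sqrt{1-x^2+\alpha^2}} .
\]
Lemma \ref{lem-disc} thus applies to densities comparable to $\sigma'$, $\tau'$ or $\sigma'+\tau'$.

The function $V(x)=U^\sigma(x)-U^\sigma(0)$ is even, vanishes on $[-a,a]$ and increases on $[a,1]$. For $0\le s\le\alpha$,
\[
V(a_s)=N\int_s^\alpha\operatorname{arcosh}\frac{a_s}{a_t}\,dt=N\int_s^\alpha\operatorname{artanh}\frac{\sqrt{t^2-s^2}}{a_s}\,dt .
\]
We need three consequences:
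\begin{align}
V(a_s)-V(a_{s'})&\ge N(s'-s)^2/2, &&0\le s<s'\le\alpha,\label{V1}\\
V(x)&\ge\frac{N(x^2-a^2)^{3/2}}{3|x|}\ge\frac{Nx^2}5,&&2a\le|x|\le1,\label{V2}\\
V(x)&\le N\,\frac{x^2-a^2}\alpha\sqrt{\frac ha}\le4\sqrt{\frac2\lambda}\le1,&&a\le|x|\le a+h/2.\label{V3}
\end{align}
For (\ref{V1}), the integrand decreases with $s$ and is at least $t-s$. For (\ref{V2}), it is at least $t\sqrt{t^2-s^2}/a_s$. For (\ref{V3}), it is at most $\operatorname{arcosh}(1+h/(2a))\le\sqrt{h/a}$, and $\alpha-s\le(a_s^2-a^2)/\alpha$.

Put $\theta(x)=\dist(x,X)/h$ and $M=\max\theta e^V$. The midpoint $1-h$ of the last gap is at least $a_{\alpha/4}$, because $\lambda\ge64$. By (\ref{V1}),
\begin{equation}\label{M}
M\ge\tfrac12\exp\big(\lambda/32+V(a_{\alpha/2})\big).
\end{equation}
We show that $M\lesssim B_d$, and then find $Q$ with $\Lambda_n\lesssim\log N+M$.

\medskip\noindent\emph{A polynomial bounded on the nodes.} Apply Lemma \ref{lem-disc} to $\sigma$ with $\kappa=1$, and let $p(x)=e^{-U^\sigma(0)}\prod_{j=1}^d(x-\xi_j)$. Then
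\[
|p(x)|\asymp e^{V(x)}\prod_j\min\big(1,|x-\xi_j|/\delta_j\big).
\]
Since $\sigma'=N/2$ for $a\le|x|\le1$, every node with $|x_k|\ge a+h/2$ is the centre of a cell of length $h$, and so is a zero of $p$. At the other nodes $|p|\lesssim1$ by (\ref{V3}).

As $\theta$ is periodic, $M$ is attained at a point $x$ of the last gap. There the cell containing $x$ gives the factor $\theta(x)$ in the last product. By Lemma \ref{lem-disc}, all other factors are $\gtrsim1$, and only boundedly many of them are less than $1$. Hence $M\asymp|p(x)|\lesssim B_d$.

\medskip\noindent\emph{The denominator.} The mass of $\tau$ is $n-d+1$, so we remove a probability measure $\chi$ from it. If $\alpha\ge1/2$, let $\chi=\tau/(n-d+1)$. If $\alpha<1/2$, let $\chi$ be the normalized restriction of $\tau$ to $\{a-\alpha^2\le|x|\le a\}$. This set has $\tau$-mass $\asymp\lambda$, which exceeds $2$ if $\lambda_0$ is large. In both cases $\tau-\chi$ has even mass $n-d$, and it is either zero or has density $\asymp\tau'$. Lemma \ref{lem-one}, applied to $\chi$ or to its two halves, gives $e^{U^\chi}\asymp W$ on $[-1,1]$, where
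\[
W(x)=\begin{cases}a+|x|,&\alpha\ge1/2,\\ (1-|x|+\alpha^2)^{1/2},&\alpha<1/2.\end{cases}
\]
Apply Lemma \ref{lem-disc} to $\tau-\chi$ with $\kappa=2$, and let $Q(x)=\prod_j((x-\xi_j)^2+\delta_j^2)$. This polynomial has degree $n-d$ and is positive on $\RR$. The same lemma gives $|\ell|\asymp\theta e^{U^{\sigma+\tau}}$. Thus $|\ell/Q|\asymp e^{U^\sigma(0)}\theta e^VW$, and (\ref{prime}) yields
\[
\Lambda_n(x)\lesssim1+\theta(x)e^{V(x)}S(x),\qquad
S(x)=\sideset{}{'}\sum_k\frac{h\,W(x)\,e^{-V(x_k)}}{W(x_k)\,|x-x_k|}.
\]

Let $S_0(x)\ge S(x)$ be the same sum without the factors $e^{-V(x_k)}$. If $\alpha\ge1/2$, then $S_0\lesssim a^{-1}\log N\lesssim\lambda$. If $\alpha<1/2$, then $S_0(x)\lesssim\log(2+NW(x)^2)$. Indeed, the nodes with $|x-x_k|\le W(x)^2/2$ have $W(x_k)\asymp W(x)$ and produce the logarithm. The other nodes have $|x-x_k|\gtrsim W(x)^2+W(x_k)^2$ and contribute
\[
\lesssim\int_0^\infty\frac{W(x)\,dt}{\sqrt t\,(W(x)^2+t)}=\pi .
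\]
In particular, if $\alpha<1/2$ and $|x|\le a$, then $V(x)=0$ and $\Lambda_n(x)\lesssim\log N$. In all other situations $S_0(x)\lesssim\lambda$, and two cases remain.
\begin{itemize}
\item If $|x|\le a_{\alpha/2}$, then $\Lambda_n(x)\lesssim\lambda\exp V(a_{\alpha/2})\lesssim M$ by (\ref{M}).
\item If $|x|>a_{\alpha/2}$, it suffices to show that $S(x)\lesssim1$. By (\ref{V1}), the nodes with $|x_k|\ge a_{3\alpha/4}$ contribute $\lesssim\lambda e^{-\lambda/32}\lesssim1$. For the others, $|x-x_k|\gtrsim1-|x_k|\gtrsim\alpha^2$. If $\alpha<1/2$, they contribute $\lesssim\alpha\sum_kh(1-|x_k|+\alpha^2)^{-3/2}\lesssim1$. If $\alpha\ge1/2$, they contribute $\lesssim a^{-1}\sum_khe^{-V(x_k)}\lesssim1$, by (\ref{V2}) and $a\ge N^{-1/2}$.
\end{itemize}
Hence $\Lambda_n\lesssim\log N+M\lesssim\log N+B_d$.\Proofend

\subsection{A related result}
If a polynomial loss is acceptable, one formula covers all nodes and all degrees. Let $n-d=2m$, and let $p_0,\dots,p_m$ be the orthonormal polynomials for the masses $1/|\ell'(x_k)|$ at the nodes. Put
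\begin{equation}\label{chris}
Q=p_0^2+p_1^2+\dots+p_m^2 .
\end{equation}

\begin{theorem}\label{th-chris}
For arbitrary nodes and $0\le d\le n$ with $n-d$ even, the interpolant $r_Q$ given by (\ref{chris}) has no real poles, preserves $\PP_d$, and satisfies
\[
B_d(x)\le\Lambda_n(x)\le C\,\frac{\log(n+1)}{(h^*)^2}\,B_d(x),\qquad x\in[-1,1].
\]
\end{theorem}
{\it Proof of Theorem \ref{th-chris}.}
Since $Q\ge p_0^2>0$, only the upper bound for $x\notin X$ needs proof. We use the extremal property
\begin{equation}\label{ext}
Q(x)=\max_{0\ne p\in\PP_m}\ p(x)^2\Big/\sum_k\frac{p(x_k)^2}{|\ell'(x_k)|}.
\end{equation}
At the nodes it shows that $|w_k|\le1$.

By linear programming duality, $B_d(x)$ is the least $\ell^1$ norm of the coefficients of a formula that expresses $p(x)$, $p\in\PP_d$, through the values on $X$. Some minimizer is supported on a set $X'$ of $d+1$ nodes, and is then the Lagrange formula on $X'$. Let $T(z)=\prod_{y\in X'}(z-y)$ and $\Gamma=\sum_{y\in X'}1/|T'(y)|$. We obtain $B_d(x)\ge|T(x)|\,\Gamma/2$.

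Distribute the other $2m$ nodes alternately between monic polynomials $A_1,A_2$ of degree $m$, labelled so that $F=A_1/A_2$ has $|F(x)|\ge1$. Then $F(z)=1\pm\sum_k\mu_k/(z-x_k)$, where the sum runs over the zeros of $A_2$ and $\mu_k>0$. Expansion at infinity shows that $\sum\mu_k$ is the total length of $m$ disjoint subintervals of $[-1,1]$, so it is at most $2$. Hence $|F|\le1+2/h^*$ on $X'$, while $|1/T|\le\Gamma/h^*$ on $X\setminus X'$. Adding the moduli of the residues of $A_1^2/\ell=F/T$, we get
\[
\sum_k\frac{A_1(x_k)^2}{|\ell'(x_k)|}\le\Big(1+\frac4{h^*}\Big)\Gamma\le\frac{6\Gamma}{h^*}.
\]
Taking $p=A_1$ in (\ref{ext}) gives
\[
\Big|\frac{Q(x)}{\ell(x)}\Big|\ge\frac{h^*|F(x)|}{6\Gamma|T(x)|}\ge\frac{h^*}{12B_d(x)} .
\]
Since $\sum'_k|w_k|/|x-x_k|\lesssim\log(n+1)/h^*$, the result follows from (\ref{prime}).\Proofend

\section{Error estimates}\label{sec:er}
We return to the interpolants (\ref{def}), under the hypothesis (\ref{hyp}). The first estimate is independent of the mesh ratio.

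\begin{theorem}\label{th-Cs}
Let $3\le s\le d+1$, and let $f^{(s-1)}$ be absolutely continuous with bounded derivative on $[-1,1]$. For arbitrary nodes and $\gamma\in\{1,2\}$,
\[
\|f-\tilde r(f)\|_\infty\le C_s\,e^{Cd^2h}L_\gamma\,h^s\|f^{(s)}\|_\infty .
\]
\end{theorem}
{\it Proof of Theorem \ref{th-Cs}.}
Fix $x\in[-1,1]\setminus X$ and put
\[
R(z)=\frac{D(x;z)}{(z-x)D(x;x)} .
\]
This rational function is $O(|z|^{-d-2})$ at infinity. Its poles are simple, with residue $1$ at $x$ and $-b_k(x)$ at $x_k$. Since $\tilde r$ preserves $\PP_{s-1}$, Taylor's formula gives
\[
f(x)-\tilde r(f,x)=\frac1{(s-1)!}\int_{-1}^1K(t)f^{(s)}(t)\,dt,
\]
where $K(t)$ is the sum of the residues of $(z-t)^{s-1}R(z)$ in $\operatorname{Re}z>t$. That function is $O(|z|^{-2})$ at infinity. So for almost all $t$ the residue theorem gives
\begin{equation}\label{K}
|K(t)|\le\frac1\pi\int_0^\infty v^{s-1}|R(t+iv)|\,dv .
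\end{equation}
By (\ref{E1}) and (\ref{E2}), with $z=t+iv$,
\begin{equation}\label{R}
|R(z)|\le e^{C\lambda-G(z)}\,\frac{h^2}{v\min(h,v)}\cdot\frac{\br{z-x}^{2-2\gamma}}{|z-x|}.
\end{equation}
The integral of the last fraction over $|t|\le1$ is $\lesssim L_\gamma+\log^+(h/v)$.

Next we bound $G$ from below for $|t|\le1$. If $2K_0h\le v\le1$, there is a level $\eta\in[v/2,v]$ and a point $\zeta=(k+i)\eta\in Z$ with $|t-k\eta|\le\eta/2$. Comparison with the Green function of the upper half-plane gives
\[
g(z,\zeta)\ge\log\big|(z-\bar\zeta)/(z-\zeta)\big|\ge\log2 .
\]
Counting the multiplicity of $\zeta$, and using $G\ge0$ for $v<2K_0h$, we obtain
\[
e^{-G(z)}\lesssim\exp\big(-c(v/h)^{1/4}\big),\qquad0<v\le1 .
\]
For $v\ge1$ we have $g(z,\infty)\ge\log v$. Also $g(z,i)\ge c$, because these $z$ lie in a fixed compact subset of $\overline\CC\setminus[-1,1]$. Hence
\[
e^{-G(z)}\le\exp(-ch^{-1/4})\,v^{-d-1},\qquad v\ge1 .
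\]
Inserting these bounds into (\ref{K}) and (\ref{R}), we get
\begin{align*}
e^{-C\lambda}\int_{-1}^1|K(t)|\,dt\ \le\ &h^2\int_0^hv^{s-3}\Big(L_\gamma+\log\frac hv\Big)dv
+hL_\gamma\int_h^1v^{s-2}e^{-c(v/h)^{1/4}}dv\\
&+hL_\gamma e^{-ch^{-1/4}}\int_1^\infty v^{s-d-3}dv .
\end{align*}
Since $3\le s\le d+1$, each term on the right is at most $C_sL_\gamma h^s$.\Proofend

\begin{theorem}\label{th-an}
Let $f$ be analytic with $|f|\le M$ in the Bernstein ellipse $E_\beta$, $\beta>1$. For arbitrary nodes and $\gamma\in\{1,2\}$,
\[
\|f-\tilde r(f)\|_\infty\le C_\beta\,M\,e^{Cd^2h}L_\gamma\,\beta^{-d}.
\]
\end{theorem}
{\it Proof of Theorem \ref{th-an}.}
Let $p\in\PP_d$ be the truncated Chebyshev series of $f$. The Chebyshev coefficients of $f$ are bounded by $2M\beta^{-k}$, and $\|T_k'''\|_\infty\le k^6$. So $\|(f-p)'''\|_\infty\le C_\beta Md^6\beta^{-d}$. Apply Theorem \ref{th-Cs} with $s=3$ to $f-p$, and use $\tilde r(p)=p$ and $h^3d^6\le\lambda^3$.\Proofend

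Functions of low or fractional smoothness are covered by the modulus of smoothness $\omega_s$.

\begin{theorem}\label{th-mod}
For $f\in C([-1,1])$, $1\le s\le d+1$ and $\gamma\in\{1,2\}$,
\[
\|f-\tilde r(f)\|_\infty\le C_s\,\frac h{h^*}\,e^{Cd^2h}L_\gamma\,\omega_s(f,h).
\]
\end{theorem}
{\it Proof of Theorem \ref{th-mod}.}
As $\omega_3\le2\omega_2\le4\omega_1$, we may assume $s\ge3$. By Johnen's theorem \cite[Chapter 6, Theorem 2.4]{DL}, there is a function $f_1$ with
\[
\|f-f_1\|_\infty+h^s\|f_1^{(s)}\|_\infty\le C_s\,\omega_s(f,h).
\]
Apply Theorem \ref{th-LC} to $f-f_1$ and Theorem \ref{th-Cs} to $f_1$.\Proofend

A single choice of $d$ gives all these conclusions at once.

\begin{corollary}
Take any sequence of node sets with $h\to0$, and let $d=\lfloor h^{-1/2}\rfloor$. Then
\[
\|f-\tilde r(f)\|_\infty=\begin{cases}O(L_\gamma h^s)&\text{if }f\in C^s([-1,1]),\text{ for every }s\ge3,\\[2pt]
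O\big(L_\gamma\beta^{-1/\sqrt h}\big)&\text{if $f$ is analytic and bounded in }E_\beta.\end{cases}
\]
If the nodes are quasi-equidistant, then also $\Lambda_n=O(L_\gamma)$, and the error is $O(L_\gamma\,\omega_s(f,h))$ for every $s\ge1$. In that case, for $\gamma=2$, the interpolants converge uniformly for every continuous $f$.
\end{corollary}

\section{An example}\label{sec:ex}
At equidistant nodes the masses $1/|\ell'(x_k)|$ are proportional to $\binom nk$, so the $p_j$ in (\ref{chris}) are Krawtchouk polynomials. For $n=8$ and $d=4$, the denominator is a multiple of $1+8x^2+\frac47(8x^2-1)^2$. Its weights, and the FH weights of the same degree, are proportional to
\[
\begin{array}{l|rrrrrrrrr}
\text{(\ref{chris})}&37&-100&100&-92&110&-92&100&-100&37\\
\text{FH}&1&-5&11&-15&16&-15&11&-5&1
\end{array}
\]
Both formulas preserve $\PP_4$ and have no real poles. The FH weights drop by the factor $2^d=16$ towards the endpoints, while the new ones vary by less than a factor $3$. At the midpoint of the first gap, the Lebesgue function is about $4.48$ for FH and about $2.08$ for the new weights.

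\section{Conclusion}\label{sec:con}
The factor $2^d$ in the conditioning of FH interpolation comes from the choice of weights. The barycentric formula itself can combine the absence of real poles, every algebraic order and root-exponential convergence on arbitrary nodes, with logarithmic Lebesgue constants on quasi-equidistant ones. At equidistant nodes it matches the conditioning of every linear method preserving the same polynomials, up to a constant factor and an additive logarithm.

We have not optimized the absolute constants, and those in Section \ref{sec:def} are too crude for moderate $n$. Nor have we studied rounding errors. The weights (\ref{chris}) contain no such constants, but we do not claim Theorem \ref{th-Cs} for them. It remains to find equally simple weights that satisfy (\ref{i1})--(\ref{i3}) with small constants, and to determine the best power of $1/h^*$ in Theorem \ref{th-chris}.

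\end{document}
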